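\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dis}{dis}
\renewcommand{\Re}{\operatorname{Re}}

\title[On a conjecture of Buff]{On a conjecture of Buff about cubic polynomials with fixed multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
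Ch\'eritat attached a measure $\mu_\lambda$ to the slice of cubic polynomials having a fixed point of multiplier $\lambda$, when $\lambda$ is attracting, Brjuno or a root of unity. He proved that these measures converge along the convergents of a bounded type rotation number. Buff conjectured that $\lambda\mapsto\mu_\lambda$ extends continuously to the closed unit disk. We prove this conjecture. The extension is in fact H\"older continuous for the Wasserstein distance, and the corresponding statement on potentials holds in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Structure of the document}

Section~\ref{sec:norm} recalls the measures $\mu_\lambda$ and defines their potentials in any degree.

Section~\ref{sec:lim} states the main result, Theorem~\ref{thm:main}: $\dist(\mu_\lambda,\mu_{\lambda'})\leq K|\lambda-\lambda'|^\alpha$ for all multipliers at which the measures are defined. We compare it with earlier work and reduce it to three propositions on approximate linearizations.

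Section~\ref{sec:charts} proves the first one, which concerns scales without resonance.

Section~\ref{sec:parabo} is about roots of unity and contains the key estimate. For most parameters, the asymptotic size of the parabolic point is close to the radius on which the map is almost a rotation. This gives the second proposition.

Section~\ref{sec:near} proves the third one, on multipliers very close to a root of unity.

\section{Normalisations}\label{sec:norm}

Let $\M$ be the union of $\D^*=\D\setminus\{0\}$, the roots of unity, and the numbers $e^{2\pi i\theta}$ with $\theta$ Brjuno. Let $f(z)=\lambda z+O(z^2)$ be a non-linear polynomial with $\lambda\in\M$.

If $\lambda$ is not a root of unity, $r(f)$ denotes the radius of convergence of the series $\psi(w)=w+\sum_{n\geq2} b_nw^n$ solving $f(\psi(w))=\psi(\lambda w)$. It is finite, and $\psi$ is univalent on $B(0,r(f))$, see \cite[\S2]{Ch}. By the theorems of Koenigs and Brjuno \cite{Br}, $r(f)$ has a positive lower bound depending only on $\lambda$ and on $\sup_\D|f|$.

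If $\lambda$ is a primitive $q$-th root of unity, we write
\[f^{\circ q}(z)=z+C(f)z^{q+1}+O(z^{q+2}),\qquad r(f)=|C(f)|^{-1/q}\in(0,+\infty].\]
This is the asymptotic size of \cite[\S6]{Ch}. The number $C(f)$ is invariant under conjugacies tangent to the identity.

We will use the following estimates of Koebe and de Branges \cite{Po,dB}. If $h(w)=w+\sum_{n\geq2} b_nw^n$ is univalent on $B(0,\rho)$ with image $\Omega$, and $x=|w|/\rho$, then
\begin{equation}\label{eq:koebe}
\begin{gathered}
|b_n|\leq n\rho^{1-n},\qquad |h(w)|\leq\frac{|w|}{(1-x)^2},\qquad \frac{1-x}{8}\leq|h'(w)|\leq\frac{2}{(1-x)^3},\\
\left|\frac{wh'(w)}{h(w)}\right|\geq\frac{1-x}{2},\qquad \dist(h(w),\partial\Omega)\geq\frac{\rho(1-x)^2}{16}.
\end{gathered}
\end{equation}

\subsection{The cubic family}

For $c\in\C^*$ let
\[P_{\lambda,c}(z)=\lambda z\Big(1-\frac{1+c^{-1}}{2}z+\frac{c^{-1}}{3}z^2\Big),\qquad Q_\lambda(z)=\lambda z\Big(1-\frac z2\Big).\]
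The critical points of $P_{\lambda,c}$ are $1$ and $c$. For $\lambda\in\M$, let $\mu_\lambda$ be the Laplacian of $c\mapsto-\log r(P_{\lambda,c})$ on $\C^*$. We take the following facts from \cite[\S\S3, 4, 6]{Ch}.
\begin{itemize}
\item $\mu_\lambda$ is a positive measure of mass $2\pi$ with compact support, and
\begin{equation}\label{eq:pot}
u_\lambda(c):=\frac1{2\pi}\int\log|c-z|\,d\mu_\lambda(z)=-\log r(P_{\lambda,1/c})+\log r(Q_\lambda).
\end{equation}
\item If $\lambda$ is a primitive $q$-th root of unity, $\mu_\lambda$ gives mass $2\pi/q$ to each of the $q$ zeros of $c\mapsto C(P_{\lambda,c})$, counted with multiplicity. These are the degenerate parabolic parameters.
\item If $\lambda\in\D^*$, the support of $\mu_\lambda$ consists of the $c$ for which both critical points lie on the boundary of $\psi(B(0,r))$.
\item The supports of the $\mu_\lambda$ with $|\lambda|\geq1/2$ lie in a common disk.
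\end{itemize}

The last fact extends to $|\lambda|\leq1/2$. Indeed, if $|c|\geq25$ then $|b_2|=|1+c^{-1}|/(2|1-\lambda|)\geq 8/25$, so $r\leq25/4$. By \eqref{eq:koebe} and the equation defining $\psi$, we get $|P_{\lambda,c}/\lambda|\leq4r\leq25$ on $\psi(B(0,r))$. But $|P_{\lambda,c}(c)/\lambda|=|c(3-c)|/6>25$, so $c$ is not in the support. We fix $R_0$ such that all the $\mu_\lambda$ are supported in $B(0,R_0)$.

\subsection{Arbitrary degree}

Let $d\geq3$. For $a\in\C^{d-1}$ and $\lambda\in\M$ set
\[g_a(z)=z(1+a_1z+\dots+a_{d-1}z^{d-1}),\qquad f_{\lambda,a}=\lambda g_a,\qquad V_\lambda(a)=-\log r(f_{\lambda,a}),\]
with $V_\lambda(0)=-\infty$. Conjugating by a dilation gives
\begin{equation}\label{eq:scale}
V_\lambda(t\cdot a)=V_\lambda(a)+\log|t|,\qquad\text{where } t\cdot a=(ta_1,t^2a_2,\dots,t^{d-1}a_{d-1}).
\end{equation}

If $\lambda$ is a primitive $q$-th root of unity, then $V_\lambda=\frac1q\log|C|$, where $C(a)=C(f_{\lambda,a})$. This is a polynomial of degree at most $q$, by \eqref{eq:scale}. It is not zero, because a quadratic polynomial has only one cycle of petals. For the other $\lambda\in\M$, we have $V_\lambda=\limsup\frac1n\log|b_n|$, where the $b_n$ are polynomials in $a$ and the sequence is locally uniformly bounded above. So in all cases $V_\lambda$ agrees almost everywhere with a plurisubharmonic function. Let
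\[\widetilde V_\lambda=V_\lambda-\big(\text{mean of $V_\lambda$ over }\D^{d-1}\big).\]

\begin{lemma}\label{lem:L2}
The family $(\widetilde V_\lambda)_{\lambda\in\M}$ is bounded in $L^2_{\mathrm{loc}}(\C^{d-1})$.
\end{lemma}
\begin{proof}
A family of plurisubharmonic functions that is locally uniformly bounded above, and contains no sequence tending locally uniformly to $-\infty$, is bounded in $L^2_{\mathrm{loc}}$ \cite[\S3.2, \S4.1]{Ho}. By \eqref{eq:scale}, this applies to the $V_\lambda$ normalized to have essential supremum $0$ on $\D^{d-1}$. In particular the means of these functions are bounded.
\end{proof}

\section{Limits of measures}\label{sec:lim}

\subsection{Statement}

The following is recorded in \cite[\S7.1]{Ch}.

\begin{conjecture}[Buff]
The map $\lambda\in\M\mapsto\mu_\lambda$ extends to a weak-$\ast$ continuous map on $\ov\D$.
\end{conjecture}

Let $\dist(\mu,\mu')$ be the Wasserstein distance, i.e.\ the supremum of $\int\varphi\,d(\mu-\mu')$ over the $1$-Lipschitz functions $\varphi$. On measures of mass $2\pi$ carried by $\ov B(0,R_0)$, it is a complete metric that induces the weak-$\ast$ topology.

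\begin{theorem}\label{thm:main}
There exist $K,\alpha>0$ such that for all $\lambda,\lambda'\in\M$,
\[\dist(\mu_\lambda,\mu_{\lambda'})\leq K|\lambda-\lambda'|^\alpha.\]
In particular Buff's conjecture holds, and the extension to $\ov\D$ is H\"older continuous.
\end{theorem}

Thus for \emph{every} irrational $\theta$, Brjuno or not, the degenerate parabolic parameters of rotation number $p/q$ equidistribute as $p/q\to\theta$. Along the convergents $p_n/q_n$, the distance to the limit is $O(q_n^{-2\alpha})$. We will deduce Theorem~\ref{thm:main} from a statement valid in every degree.

\begin{theorem}\label{thm:deg}
For every $d\geq3$ there is $\alpha>0$ such that, for every bounded polydisk $\PP\subset\C^{d-1}$, there is $K>0$ with
\[\|\widetilde V_\lambda-\widetilde V_{\lambda'}\|_{L^1(\PP)}\leq K|\lambda-\lambda'|^\alpha\qquad\text{for all }\lambda,\lambda'\in\M.\]
In particular the family of positive currents $dd^cV_\lambda$ extends continuously to $\lambda\in\ov\D$.
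\end{theorem}

The exponent in Theorem~\ref{thm:main} cannot exceed $1/2$ (Section~\ref{sub:exp}). We do not determine its best value.

The closest earlier result is the main theorem of \cite[\S7]{Ch}, which gives $\mu_{e^{2\pi ip_n/q_n}}\to\mu_{e^{2\pi i\theta}}$ for $\theta$ of bounded type. There the potentials are bounded from one side only. Equality in the limit comes from the maximum principle on the two components of the complement of the support that contain $0$ and $\infty$. One then needs these components to be dense, which for bounded type rests on Zakeri's Jordan curve theorem \cite{Za}. Here we prove the opposite bound directly, and we need no information on the shape of the support.

Since then, Ch\'eritat's theorem has been applied to the bifurcation measure in \cite{ACC}, and Zakeri's curve has been shown to be a quasicircle \cite{FS}. Dudko, Luo and Zhang \cite{DLZ}, using \cite{BCR}, proved that no non-linear polynomial is linearizable at a non-Brjuno multiplier, so that $-\log r\equiv+\infty$ on such slices. To our knowledge these works do not address the conjecture, and we do not use them. For quadratic polynomials, Buff and Ch\'eritat \cite{BC} proved that the sum of $\log r$ and the Brjuno function extends continuously to the circle. We borrow their model for the perturbation of a parabolic point in Section~\ref{sec:near}.

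\subsection{Generalities}

We fix $d$ and a polydisk $\PP\supset\D^{d-1}$ centred at $0$. The letters $K$, $A$, $\alpha$, $\kappa$ denote positive constants that may change from line to line. The constant $K$ depends only on $d$ and $\PP$. The exponents $A$ (large) and $\alpha$ (small) depend only on $d$, and $\kappa$ is small and absolute. The real numbers $N$ and $T$ are assumed larger than a constant depending only on $d$ and $\PP$, except in Lemma~\ref{lem:nonres}. All multipliers lie in $\ov\D\setminus\{0\}$.

\begin{definition}
A \emph{chart} of radius $\rho$ for $f=f_{\lambda,a}$ is a univalent map $h(w)=w+O(w^2)$ on $B(0,\rho)$ such that the germ $\ell$ defined by
\[h^{-1}\circ f\circ h(w)=\lambda we^{\ell(w)},\qquad\ell(0)=0,\]
extends holomorphically to $B(0,\rho)$. We call $\ell$ the \emph{defect}, and $h$ a \emph{$\delta$-chart} if $|\ell|\leq\delta$. We let $R_\delta(f)$ be the supremum of the radii of the $\delta$-charts.
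\end{definition}

For $a\neq0$ and $\delta>0$ we have $0<R_\delta(f)<\infty$. Indeed, $\delta$-charts with radii tending to infinity would tend to the identity and their defects to $0$, so $f$ would be linear. If $\lambda\in\M$ is not a root of unity, then
\begin{equation}\label{eq:Rr}
R_\delta(f)\searrow r(f)\quad\text{as }\delta\searrow0.
\end{equation}
This is because $\psi$ is a $0$-chart, and normalized univalent maps form a compact family.

Let $D\geq 40$ be a constant depending only on $d$, to be fixed in Section~\ref{sec:near}. Set
\[\delta_N=N^{-3D/2},\qquad W_{\lambda,N}(a)=-\log R_{\delta_N}(f_{\lambda,a}).\]
We call $N$ \emph{non-resonant} for $\lambda$ if $|\lambda^n-1|\geq N^{-D}$ for all $1\leq n\leq N$. If $N$ is resonant, then taking the logarithm of $\lambda^n$ gives a root of unity $\zeta$, of order $q$, with
\begin{equation}\label{eq:res}
\lambda=\zeta e^\eps,\qquad q\leq N,\qquad|q\eps|\leq2N^{-D}.
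\end{equation}

For two functions on $\PP$, we write $\varphi_1\approx_N\varphi_2$ if there is a real number $\beta$ such that, outside a set of measure at most $KN^{-\alpha}$, both functions are finite and
\[|\varphi_1-\varphi_2-\beta|\leq KN^{-\alpha}.\]
No bound on $\beta$ is required. In the three propositions below, $\zeta$ is a primitive $q$-th root of unity, and the constants are independent of $\lambda$, $\lambda'$, $\zeta$ and $N$.

\begin{proposition}\label{prop:plain}
If $N$ is non-resonant for $\lambda$, then $W_{\lambda,N}\approx_NW_{\lambda,N^2}$. If moreover $N$ is non-resonant for $\lambda'$ and $|\lambda-\lambda'|\leq N^{-2D}$, then $W_{\lambda,N}\approx_NW_{\lambda',N}$.
\end{proposition}

\begin{proposition}\label{prop:enter}
If $N<q\leq N^2$ and $|\lambda-\zeta|\leq N^{-2D}$, then $W_{\lambda,N}\approx_NV_\zeta$.
\end{proposition}

\begin{proposition}\label{prop:leave}
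If $\lambda=\zeta e^\eps$ with $q\leq N$ and $|q\eps|=4N^{-D}$, then $N$ is non-resonant for $\lambda$ and $W_{\lambda,N}\approx_NV_\zeta$.
\end{proposition}

They are proved in Sections~\ref{sec:charts}, \ref{sec:parabo} and~\ref{sec:near} respectively.

\subsection{Proof of Theorem~\ref{thm:deg} from Propositions~\ref{prop:plain}, \ref{prop:enter} and~\ref{prop:leave}}

\begin{lemma}\label{lem:tel}
If $\lambda\in\M$ and $N$ is non-resonant for $\lambda$, then $V_\lambda\approx_NW_{\lambda,N}$.
\end{lemma}
\begin{proof}
We claim that either $W_{\lambda,N}\approx_NV_\lambda$, or there is a non-resonant $N'\geq N^2$ with $W_{\lambda,N}\approx_NW_{\lambda,N'}$.

If $N^2$ is non-resonant, take $N'=N^2$ and use Proposition~\ref{prop:plain}. Otherwise \eqref{eq:res} gives $\lambda=\zeta e^\eps$ with $q\leq N^2$ and $|q\eps|\leq2N^{-2D}$. As $|\lambda^q-1|\leq|q\eps|<N^{-D}$, we must have $q>N$. So $W_{\lambda,N}\approx_NV_\zeta$ by Proposition~\ref{prop:enter}. If $\eps=0$, this is the first alternative. If not, define $N'$ by $|q\eps|=4(N')^{-D}$. Then $N'\geq N^2\geq q$, and Proposition~\ref{prop:leave} gives the second alternative.

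Iterating, we get non-resonant numbers $N_j\geq N^{2^j}$. The errors add up to at most $\sum KN_j^{-\alpha}\leq KN^{-\alpha}$, and so do the measures of the exceptional sets. If the process stops, the lemma follows. If it does not, $\lambda$ is not a root of unity. Outside the union of the exceptional sets, $W_{\lambda,N}-W_{\lambda,N_j}$ has oscillation at most $KN^{-\alpha}$ for every $j$. We conclude by letting $j\to\infty$, since $W_{\lambda,N_j}(a)$ tends to the finite limit $V_\lambda(a)$ for $a\neq0$, by \eqref{eq:Rr}.
\end{proof}

Let $\lambda\neq\lambda'$ in $\M$, and define $N$ by $|\lambda-\lambda'|=N^{-2D}$. By Lemma~\ref{lem:L2} we may assume that $N$ is large. Let us show that $V_\lambda\approx_NV_{\lambda'}$.

If $N$ is non-resonant for both multipliers, this follows from Lemma~\ref{lem:tel} and Proposition~\ref{prop:plain}. Otherwise, by \eqref{eq:res}, we can write $\lambda=\zeta e^\eps$ and $\lambda'=\zeta e^{\eps'}$ with the same $\zeta$, where $q\leq N$ and $|q\eps|,|q\eps'|\leq4N^{-D}$. If $\eps\neq0$, define $N'\geq N$ by $|q\eps|=4(N')^{-D}$. Proposition~\ref{prop:leave} and Lemma~\ref{lem:tel}, applied to $N'$, give $V_\lambda\approx_NV_\zeta$. This is trivial if $\eps=0$. In the same way $V_{\lambda'}\approx_NV_\zeta$.

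Hence $|\widetilde V_\lambda-\widetilde V_{\lambda'}-\beta|\leq KN^{-\alpha}$ outside a set of measure at most $KN^{-\alpha}$. Lemma~\ref{lem:L2} shows that $|\beta|\leq K$ and then, by Cauchy--Schwarz on the exceptional set, that
\[\|\widetilde V_\lambda-\widetilde V_{\lambda'}-\beta\|_{L^1(\PP)}\leq KN^{-\alpha/2}.\]
Averaging over $\D^{d-1}$ gives $|\beta|\leq KN^{-\alpha/2}$. This proves Theorem~\ref{thm:deg}.

\subsection{Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:deg}}

Take $d=3$ and $\eta=|\lambda-\lambda'|$, which we may assume small. The map
\[\Gamma(t,c)=t\cdot\Big(-\frac{1+c}2,\frac c3\Big)\]
is at most two-to-one on $t\neq0$, and its Jacobian is $t^2(c-1)/6$. By \eqref{eq:pot} and \eqref{eq:scale}, $(\widetilde V_\lambda-\widetilde V_{\lambda'})\circ\Gamma(t,c)=u_\lambda(c)-u_{\lambda'}(c)-\beta$ for a constant $\beta$. Integrating over $1<|t|<2$ and $c\in B'=B(0,R_0+2)$, we get
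\[\int_{B'}|u_\lambda-u_{\lambda'}-\beta|\,|c-1|^2\leq K\eta^\alpha.\]
The potentials $u_\lambda$ are bounded in $L^2(B')$, so $\beta$ is bounded. Treating $B(1,s)$ separately, we find $\|u_\lambda-u_{\lambda'}-\beta\|_{L^1(B')}\leq K(\eta^\alpha s^{-2}+s)$. This is at most $K\eta^{\alpha/3}$ for $s=\eta^{\alpha/3}$.

Let $\varphi$ be $1$-Lipschitz. The masses being equal, we may assume $\varphi(0)=0$. Cutting off outside $B(0,R_0)$ and mollifying at scale $s<1$, we obtain a smooth $\varphi_s$ supported in $B'$, with $|\Delta\varphi_s|\leq K/s$, and $|\varphi_s-\varphi|\leq Ks$ on $B(0,R_0)$. Then
\[\Big|\int\varphi\,d(\mu_\lambda-\mu_{\lambda'})\Big|\leq Ks+\Big|\int(u_\lambda-u_{\lambda'}-\beta)\Delta\varphi_s\Big|\leq Ks+K\eta^{\alpha/3}/s.\]
The choice $s=\eta^{\alpha/6}$ proves Theorem~\ref{thm:main}.

\subsection{About the exponent}\label{sub:exp}

We have $\mu_1=2\pi\delta_{-1}$. Let $1/2<\lambda<1$. For $P_{\lambda,-1}$ one finds $b_3=1/(3(1-\lambda^2))$, so $r(P_{\lambda,-1})^2\leq18(1-\lambda)$. The map $Q_\lambda$ sends $B(0,1-\lambda)$ injectively into a smaller disk. So its Koenigs coordinate is univalent there, and $r(Q_\lambda)\geq(1-\lambda)/4$. By Jensen's inequality and \eqref{eq:pot},
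\[\dist(\mu_\lambda,\mu_1)\geq\int|z+1|\,d\mu_\lambda(z)\geq2\pi e^{u_\lambda(-1)}\geq\tfrac13(1-\lambda)^{1/2}.\]

\section{Approximate linearizations}\label{sec:charts}

The next three lemmas are versions of classical small divisor arguments. In their proofs we rescale so that $\rho=1$.

\begin{lemma}[Changing the multiplier]\label{lem:mult}
Let $0<s\leq1/2$ and $|\lambda-\lambda'|\leq\kappa s^2$. Let $h$ be an $(s/4)$-chart of radius $\rho$ for $f_{\lambda,a}$, with defect $\ell$. Then its restriction to $B(0,(1-s)\rho)$ is a chart for $f_{\lambda',a}$, whose defect $\ell'$ satisfies $|\ell'-\ell|\leq K|\lambda-\lambda'|/s$.
\end{lemma}
\begin{proof}
The function $\chi(y)=\frac1y\big(\frac{h(y)}{yh'(y)}-1\big)$ is holomorphic on $\D$. By \eqref{eq:koebe} and the maximum principle, $(1-|y|)|\chi(y)|$ is bounded by an absolute constant. For $|w|<1-s$ and $\nu$ in the segment $[\lambda,\lambda']$, solve
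\[\partial_\nu\ell_\nu=we^{\ell_\nu}\chi(\nu we^{\ell_\nu}),\qquad\ell_\lambda=\ell(w).\]
As long as $|\ell_\nu|\leq s/2$, the point $y=\nu we^{\ell_\nu}$ has modulus at most $1-s/2$, and the right hand side is $O(1/s)$. So the solution exists on the whole segment, is holomorphic in $w$, and satisfies the stated bound.

The equation amounts to $h'(y)\partial_\nu y=h(y)/\nu$. Hence $h(y)/\nu$, which stays continuous if the segment passes through $0$, does not depend on $\nu$. For small $w$ its value is $g_a(h(w))$. Thus $\ell_{\lambda'}$ is the defect for $f_{\lambda',a}$.
\end{proof}

Taking $s=1/N$, we get, for $|\lambda-\lambda'|\leq N^{-2D}$ and $\delta\in\{\delta_N/2,\delta_N\}$,
\begin{equation}\label{eq:pert}
R_{2\delta}(f_{\lambda',a})\geq(1-1/N)R_\delta(f_{\lambda,a}).
\end{equation}

\begin{lemma}[Changing the chart]\label{lem:change}
Let $0<s\leq1/2$ and $\delta\leq\kappa s$. Let $h$ be a $\delta$-chart of radius $\rho$ with defect $\ell$. Let $v$ be holomorphic on $B(0,\rho)$, with $v(0)=0$ and $|v|\leq\delta$. Then $w\mapsto h(we^{v(w)})$ is a $3\delta$-chart of radius $(1-s)\rho$. Its defect $\ell^+$ satisfies
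\begin{equation}\label{eq:def}
\ell^+(w)=\ell(we^{v(w)})+v(w)-v(\lambda we^{\ell^+(w)})
\end{equation}
and $|\ell^+(w)-\ell(w)-v(w)+v(\lambda w)|\leq K\delta^2/s$.
\end{lemma}
\begin{proof}
On $B(0,1-s/2)$ the derivatives of $v$ and $\ell$ are bounded by $2\delta/s$. So on $B(0,1-s)$ the map $we^{v(w)}$ takes values in $B(0,1-s/2)$, and it is univalent because its derivative has positive real part. Equation \eqref{eq:def} is the conjugacy relation. For $|w|<1-s$ its right hand side, as a function of $\ell^+(w)$, is a contraction of $\ov B(0,3\delta)$. The fixed point is holomorphic in $w$, and the last bound follows from the mean value inequality.
\end{proof}

\begin{lemma}[Removing non-resonant terms]\label{lem:nonres}
Let $N\geq1$ and $0<\sigma\leq1$, and assume $|\lambda^n-1|\geq\sigma$ for $1\leq n<N$. Let $h$ be a $\delta$-chart of radius $\rho$, with $\delta\leq\kappa\sigma N^{-2}$. Then there is a polynomial $v$, with $v(0)=0$ and $|v|\leq3N\delta/\sigma$ on $B(0,\rho)$, such that $h(we^{v(w)})$ is a $1$-chart of radius $(1-\frac1{2N})\rho$ whose defect vanishes to order at least $N$ at $0$.
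\end{lemma}
\begin{proof}
Define $v=\sum_{1\leq n<N}v_nw^n$ inductively, by requiring $(\lambda^n-1)v_n$ to be the coefficient of $w^n$ in $\ell(we^{v(w)})$. This coefficient only involves $v_1,\dots,v_{n-1}$. The coefficients of $\ell$ are bounded by $\delta$, so the sums $S_m=|v_1|+\dots+|v_m|$ satisfy
\[\sigma S_m\leq\sum_{n\leq m}\delta e^{nS_{m-1}}\leq N\delta e^{NS_{m-1}}.\]
By induction, $S_m\leq3N\delta/\sigma\leq1/N$. Apply Lemma~\ref{lem:change} with $s=1/(2N)$ and $3N\delta/\sigma$ in place of $\delta$. By \eqref{eq:def}, the function $\ell^+(w)+v(\lambda we^{\ell^+(w)})-v(\lambda w)$ vanishes to order at least $N$. It has the same order of vanishing as $\ell^+$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:plain}}

Apply Lemma~\ref{lem:nonres} with $\sigma=N^{-D}$ and $\delta=2\delta_N$. By the Schwarz lemma, shrinking the new chart by the factor $\delta_{N^2}^{1/N}$ makes it a $\delta_{N^2}$-chart. So for all $a\neq0$,
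\[0\leq\log R_{2\delta_N}(f_{\lambda,a})-\log R_{\delta_{N^2}}(f_{\lambda,a})\leq K\frac{\log N}N.\]
As $R_\delta$ is monotone in $\delta$, this gives the first claim. The second follows by combining this inequality, for $\lambda$ and for $\lambda'$, with \eqref{eq:pert} used in both directions.

\section{Parabolic slices}\label{sec:parabo}

In this section $\zeta$ is a primitive $q$-th root of unity, $f=f_{\zeta,a}$ with $a\in\PP$, and $C=C(a)$. We write $\nabla C$ for the gradient with respect to $a$.

\subsection{Statement}

The first bound is the Cauchy estimate of \cite[\S7]{Ch}.

\begin{lemma}\label{lem:cauchy}
If $a\neq 0$ and $\delta\leq1/(3q^2)$, then $|C|R_\delta(f)^q\leq1$.
\end{lemma}
\begin{proof}
In a $\delta$-chart of radius $\rho$, the $q$-th iterate reads $we^{\Sigma(w)}$. Here $\Sigma(w)=Cw^q+\cdots$ is holomorphic and bounded by $q\delta$ on $B(0,\rho e^{-q\delta})$. Hence $|C|\rho^q\leq q\delta e^{q^2\delta}\leq1$.
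\end{proof}

No reverse inequality can hold at the zeros of $C$, but it does hold once $\nabla C$ is taken into account. Let $\dis(a)$ be the product of $a_{d-1}$ and of the resultant of $g_a'$ and $g_a''$. It is a non-zero polynomial in $a$.

\begin{proposition}\label{prop:key}
If $T\geq q$ and $|\dis(a)|\geq1/T$, then
\[R_{1/T}(f)^{-q}\leq T^A(|C|+|\nabla C|).\]
\end{proposition}

This is a quantitative form of transversality. We use the push-forward of quadratic differentials with a multiple pole, as in Epstein's proof of the Fatou--Shishikura inequality \cite{Ep} and in the transversality theorem of Buff, \'Ecalle and Epstein \cite{BEE}. The use of the mass that escapes to infinity follows Levin \cite{Le}. What has to be added is a lower bound for this mass, losing only a power of $T$.

\begin{corollary}\label{cor:key}
Let $T\geq q^2$. For $a\in\PP$ outside a set of measure at most $KT^{-\alpha}$, we have $C\neq0$ and $|C|R_{1/T}(f)^q\geq T^{-A}$.
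\end{corollary}
\begin{proof}
Since $\dis$ is a fixed non-zero polynomial, the set $\{|\dis|<1/T\}\cap\PP$ has measure at most $KT^{-\alpha}$. On almost every line parallel to the $i$-th axis, $\partial_iC/C$ is a sum of at most $q$ terms $1/(a_i-x)$. Hence $\int_\PP|\nabla C|/|C|\leq Kq$, and $|\nabla C|\leq T|C|$ outside a set of measure at most $Kq/T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:enter} from Corollary~\ref{cor:key}}

By \eqref{eq:pert},
\[(1-1/N)R_{\delta_N/2}(f)\leq R_{\delta_N}(f_{\lambda,a})\leq(1-1/N)^{-1}R_{2\delta_N}(f).\]
As $q\leq N^2$, we can apply Lemma~\ref{lem:cauchy} on the right, and Corollary~\ref{cor:key} with $T=2/\delta_N$ on the left. As $q>N$, we get $|W_{\lambda,N}-V_\zeta|\leq K(\log N)/N$ outside a set of measure at most $KN^{-\alpha}$.

\subsection{An almost invariant quadratic differential}

The rest of the section proves Proposition~\ref{prop:key}. By hypothesis $|a_{d-1}|\geq1/(KT)$, and the critical points $\omega_1,\dots,\omega_{d-1}$ of $f$ are simple. They satisfy $1/K\leq|\omega_j|\leq KT$. The resultant is $(da_{d-1})^{d-2}\prod g_a''(\omega_j)$, so $|f''(\omega_j)|\geq T^{-A}$. The critical values $z_j=f(\omega_j)$ satisfy $|z_j|\leq T^A$.

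There is a unique polynomial $\phi(z)=z+\cdots$ of degree at most $q$ such that
\[F(w):=\phi\circ f\circ\phi^{-1}(w)=\zeta w\Big(1+\frac Cqw^q+O(w^{q+1})\Big),\]
and it depends holomorphically on $a$. Let $G$ be the sum of the terms in $z^{-m}$, $m\geq3$, of the Laurent series of $(\phi')^2/\phi^{q+2}$ at $0$. Thus
\[G(z)=z^{-q-2}\prod_{i}(1-z/x_i),\]
with at most $q-1$ factors. We regard $G$ as the quadratic differential $G\,dz^2$, so that
\[f^*G=(G\circ f)(f')^2,\qquad f_*G(z)=\sum_{f(y)=z}\frac{G(y)}{f'(y)^2}.\]
Since $F^*(w^{-q-2})=w^{-q-2}+O(w^{-2})$, we have near $0$
\begin{equation}\label{eq:inv}
f^*G=G+O(z^{-2}).
\end{equation}

\begin{lemma}\label{lem:E}
The rational function $E=f_*G-G$ has the form
\[E(z)=\frac{e_0}{z^2}+\sum_{j=1}^{d-1}e_j\Big(\frac1{z-z_j}-\frac1z\Big),\qquad\text{with }\sum_{j=0}^{d-1}|e_j|\leq T^A|\nabla C|.\]
\end{lemma}
\begin{proof}
By \eqref{eq:inv}, the branch of $f^{-1}$ fixing $0$ contributes $G+O(z^{-2})$ to $f_*G$ near $0$. The two branches that meet at $\omega_j$ contribute a simple pole at $z_j$, with residue $e_j=G(\omega_j)/f''(\omega_j)$. These contributions add up if some of the points $0,z_1,\dots,z_{d-1}$ coincide, and there is no other pole. At infinity $G=O(z^{-3})$, so $E=O(|z|^{-2-1/d})$, and therefore $E=O(z^{-3})$. This gives the formula, with $e_0=-\sum e_jz_j$.

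Let a dot denote the derivative in a direction $\dot a$. Put $\xi=\dot\phi/\phi'=O(z^2)$ and $f^*\xi=(\xi\circ f)/f'$. Differentiating $\phi\circ f=F\circ\phi$ gives
\[\frac{\dot f}{f'}=\xi-f^*\xi+\frac{(\dot F/F')\circ\phi}{\phi'}=\xi-f^*\xi+\frac{\dot C}qz^{q+1}+O(z^{q+2}).\]
By \eqref{eq:inv} and the invariance of residues, $\Res_0(G\,f^*\xi)=\Res_0(f^*G\,f^*\xi)=\Res_0(G\xi)$. Hence
\[\Res_0(G\dot f/f')=\dot C/q.\]
Choose $\dot f(z)=z^2f'(z)/(z-\omega_j)$. This polynomial has degree $d$ and is divisible by $z^2$, so it corresponds to a direction $\dot a$. We have $|\dot a|\leq K$ because $|\omega_j|\geq1/K$. The function $z^2G(z)/(z-\omega_j)$ is $O(z^{-2})$ at infinity, so the residue theorem gives $\dot C/q=-\omega_j^2G(\omega_j)$. The bound on the $e_j$ follows.
\end{proof}

\subsection{The mass of the escaping points}

Choose $S=KT$ so that $|f(z)|\geq3|z|$ whenever $|z|\geq S/2$. Let
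\[k=\lceil T^5\rceil,\qquad X_j=\{z\,;\,|f^{\circ j}(z)|<S\}.\]
Then $X_{j+1}=f^{-1}(X_j)\subset X_j$ and $X_1\subset B(0,S/2)$. Let $\Omega_j$ be the component of $X_j$ containing $0$. It is simply connected by the maximum principle. Let $\rho_j$ be its conformal radius at $0$. As $|f(z)|\leq|z|(1+K|z|)$ on $\D$, there is $r_0=1/(Kk)$ such that $B(0,r_0)\subset\Omega_k$.

\begin{lemma}\label{lem:mass}
We have $\displaystyle\int_{X_0\setminus X_{k+1}}|G|\leq T^A(|C|+|\nabla C|)$.
\end{lemma}
\begin{proof}
It is enough to prove such a bound on $X_j\setminus X_{j+1}$ for each $0\leq j\leq k$. For small $t$, let $U_t$ and $U'_t$ be the components of $\{|\phi|<t\}$ and $\{|\phi\circ f|<t\}$ that contain $0$. By a change of variables,
\[\int_{X_j\setminus U_t}|f_*G|\leq\int_{f^{-1}(X_j\setminus U_t)}|G|\leq\int_{X_{j+1}\setminus U_t}|G|+\int_{U_t\setminus U'_t}|G|.\]
With $\Lambda=\ov G/|G|$, we also have $|f_*G|\geq|G|+\Re(\Lambda E)$. Hence
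\begin{equation}\label{eq:mass}
\int_{X_j\setminus X_{j+1}}|G|\leq\int_{U_t\setminus U'_t}|G|+\Big|\int_{X_j\setminus U_t}\Lambda E\Big|.
\end{equation}
We let $t\to0$, with $f$ fixed. In the coordinate $\phi$, the set $U_t\setminus U'_t$ lies in an annulus of outer radius $t$ and width $(|C|/q+o(1))t^{q+1}$. On it, $|G|$ has density $(1+o(1))t^{-q-2}$. So the first term on the right of \eqref{eq:mass} is at most $2\pi|C|/q+o(1)$.

In the second term, the simple poles of $E$ contribute at most $4\pi S\sum_{i\geq1}|e_i|$. The double pole contributes at most $2\pi|e_0|\log(S/r_0)$ outside $B(0,r_0)$. Inside $B(0,r_0)$ we may replace $U_t$ by $B(0,t)$, as their symmetric difference has area $O(t^3)$.

Consider a circle $|z|=s$ through none of the $x_i$. Factor $-z/x_i$ out of $1-z/x_i$ whenever $|x_i|<s$, and use the inequality $\big|x/|x|-1\big|\leq2|x-1|$. This shows that on the circle,
\[\big|\Lambda(z)-\Lambda_0(z/|z|)^m\big|\leq2\sum_i\min\Big(\frac s{|x_i|},\frac{|x_i|}s\Big),\]
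where $\Lambda_0$ is a constant and $m=q+2-\#\{i\,;\,|x_i|<s\}\geq3$. As $m\neq2$, the function $(z/|z|)^mz^{-2}$ has mean zero on the circle. Therefore
\[\Big|\int_{t<|z|<r_0}\frac{\Lambda}{z^2}\Big|\leq4\pi\sum_i\int_0^\infty\min\Big(\frac s{|x_i|},\frac{|x_i|}s\Big)\frac{ds}s\leq8\pi q.\]
We conclude with Lemma~\ref{lem:E}.
\end{proof}

The escaping points cannot form very thin channels. This comes from a standard growth argument for subharmonic functions.

\begin{lemma}\label{lem:area}
If $z_0\in\partial\Omega_k$ and $0<s\leq S/2$, then $B(z_0,s)\cap(X_0\setminus X_{k+1})$ has area at least $s^2/(Kk^2)$.
\end{lemma}
\begin{proof}
We have $B(z_0,s)\subset X_0$. The function $u=\log^+(|f^{\circ(k+1)}|/S)$ is continuous and subharmonic, and vanishes on $X_{k+1}$. It satisfies $u(z_0)\geq\log3>1$. On $\ov X_0$ we have $u\leq d^{k+1}\log(KS)\leq2^J$, for some integer $J\leq Kk$.

Let $m_i$ be the maximum of $u$ on $\ov B(z_0,is/J)$. Since $m_0>1$ and $m_J\leq2^J$, there is $i<J$ with $m_{i+1}\leq2m_i$. Let $y$ be a point where $m_i$ is attained. On $B(y,s/J)$, the mean of $u$ is at least $m_i$, and $u\leq2m_i$. So $u>0$ on at least half of this disk.
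\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $n=q+2$. Let $M$ be the maximum of $|G|$ on $\partial\Omega_k$, attained at $z_0$. By the maximum principle, $|G|\leq M$ outside $\Omega_k$.

Let $h:B(0,\rho_k)\to\Omega_k$ be the Riemann map tangent to the identity at $0$. The function $w^nG(h(w))$ is holomorphic and equals $1$ at $0$. So the maximum principle gives
\[M\geq\rho_k^{-n},\qquad|G(h(w))|\leq M(\rho_k/|w|)^n.\]
We now argue as for Markov's inequality on a continuum \cite{Po59}. Let $s=\rho_k/(16n^2)$. By \eqref{eq:koebe}, if $h(w)\in B(z_0,s)$ then $|w|\geq(1-1/n)\rho_k$. Thus $|G|\leq4M$ on $B(z_0,s)$, and the Schwarz lemma gives $|G|\geq M/2$ on $B(z_0,s/10)$. By Lemmas~\ref{lem:area} and~\ref{lem:mass},
\[\frac{\rho_k^{-n}}2\cdot\frac{\rho_k^2}{Kn^4k^2}\leq T^A(|C|+|\nabla C|).\]
In other words, for a larger $A$,
\begin{equation}\label{eq:rho}
\rho_k^{-q}\leq T^A(|C|+|\nabla C|).
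\end{equation}

It remains to build a chart. We have $S=\rho_0\geq\rho_1\geq\dots\geq\rho_k\geq r_0$. So there is $j<k$ with $\rho_{j+1}\geq(1-\tau)\rho_j$, where $\tau=K(\log T)/k$. Let now $h:B(0,\rho_j)\to\Omega_j$ be the normalized Riemann map.

A simply connected subdomain of $\D$ that contains $0$ and omits a point of modulus $x$ has conformal radius at most $4x/(1+x)^2\leq1-(1-x)^2/4$. (Compose with a Koebe function and apply the one-quarter theorem.) Hence $h^{-1}(\Omega_{j+1})$ contains the disk of radius $\rho'=(1-2\sqrt\tau)\rho_j$.

Since $f(\Omega_{j+1})\subset\Omega_j$, the function $\Psi(w)=h^{-1}\circ f\circ h(w)/(\zeta w)$ is holomorphic on $B(0,\rho')$. It satisfies $\Psi(0)=1$ and $|\Psi|\leq1+4\sqrt\tau$. By the Borel--Carath\'eodory inequality, $|\Psi-1|\leq16T\sqrt\tau\leq1/(2T)$ on the disk of radius $(1-\frac1{2T})\rho'$. So $h$ restricts to a $(1/T)$-chart of radius $(1-1/T)\rho_k$. As $(1-1/T)^q\geq1/4$, the proposition follows from \eqref{eq:rho}.

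\section{Nearly parabolic slices}\label{sec:near}

We prove Proposition~\ref{prop:leave}. Here $\lambda=\zeta e^\eps$, $q\leq N$ and $|q\eps|=4N^{-D}$. We write $O^*(x)$ for a quantity of modulus at most $N^A|x|$, where $A$ \emph{does not depend on $D$}. The constant $D$ is chosen large compared with the finitely many such exponents that occur below.

Let $1\leq n\leq N^7$. If $q$ divides $n$, then $|\lambda^n-1|\geq|n\eps|/2\geq N^{-D}$. Otherwise $|\lambda^n-1|\geq4/q-|n\eps|\geq1/q$. In particular $N$ is non-resonant.

Let $a$ lie outside the exceptional set of Corollary~\ref{cor:key} for $T=N^4$. With $C=C(f_{\zeta,a})$, put
\[\gamma=\frac{C}{q\eps},\qquad\rho_*=|\gamma|^{-1/q},\qquad s=N^{-6}.\]
Then $-\log\rho_*=V_\zeta(a)-\frac1q\log|q\eps|$. So it is enough to prove that
\begin{equation}\label{eq:goal}
(1-s)\rho_*\leq R_{\delta_N}(f_{\lambda,a})\leq(1+2/N)\rho_*.
\end{equation}
The idea, as in \cite{BC}, is that $f_{\lambda,a}$ is close to $\zeta$ times the time-one map of the vector field $w(\eps+Cw^q/q)\,\partial_w$. The linearizing parametrization of this field has radius $\rho_*$.

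\subsection{A normal form}

Corollary~\ref{cor:key} gives an $N^{-4}$-chart for $f_{\zeta,a}$ whose radius $\rho$ satisfies $\rho^{-q}=O^*(C)$. Apply Lemma~\ref{lem:nonres} to it, with $q$ in place of $N$ and $\sigma=1/q$. The new defect $\ell^0$ vanishes to order $q$, so $\ell^0(w)=Cw^q/q+\cdots$. After shrinking the radius by the factor $(8q)^{-1/q}$, we have $|\ell^0|\leq1/(8q)$.

Now apply Lemma~\ref{lem:mult} with $1/(2q)$ in place of $s$. We get a chart for $f_{\lambda,a}$ whose radius $\rho_0$ and defect $\ell=\sum\ell_nw^n$ satisfy
\[\rho_0^{-q}=O^*(C),\qquad\ell=\ell^0+O^*(\eps),\qquad|\ell^0(w)|\leq|w/\rho_0|^q.\]
Let $\rho_1=N^{7/q}\rho_*$. Then $(\rho_1/\rho_0)^q=O^*(\eps)$, and in particular $(\rho_1/\rho_0)^q\leq1/2$. On $B(0,\rho_1)$ we have $\ell=O^*(\eps)$. Cauchy's estimates on $B(0,\rho_0)$ give
\[\Big(\ell_q-\frac Cq\Big)\rho_1^q=O^*(\eps^2),\qquad\sum_{n\geq2q}|\ell_n|\rho_1^n=O^*(\eps^2).\]
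The polynomial
\[v(w)=\sum_{1\leq n<2q,\ n\neq q}\frac{\ell_n}{\lambda^n-1}w^n\]
is $O^*(\eps)$ on $B(0,\rho_1)$. Apply Lemma~\ref{lem:change} on this disk, with $1/(2q)$ in place of $s$. We obtain a chart $h_1$ for $f_{\lambda,a}$, of radius $\rho_2$ with $\rho_2^q\geq N^7\rho_*^q/2$, whose defect is
\[\ell^1(w)=\eps\gamma w^q+O^*(\eps^2).\]

\subsection{The lower bound}

The map $H(y)=y(1-\gamma y^q)^{-1/q}$ is univalent on $B(0,\rho_*)$. Its inverse is $w\mapsto w(1+\gamma w^q)^{-1/q}$, and $H'(y)=(1-\gamma y^q)^{-1-1/q}$.

Let $|y|<(1-s)\rho_*$, $w=H(y)$ and $x=\gamma w^q$. Then $1+x=1/(1-\gamma y^q)$, so $|1+x|\geq1/2$ and $|x|\leq N^6$. In particular $|w|^q\leq\rho_2^q/2$. Hence $h_2=h_1\circ H$ is defined and univalent on $B(0,(1-s)\rho_*)$.

Let $w'=\lambda we^{\ell^1(w)}$ be the image of $w$ in the chart $h_1$, and $x'=\gamma(w')^q$. Then
\[x'=x\exp\big(q\eps(1+x)+O^*(\eps^2)\big),\qquad\text{so}\qquad\frac{1+x'}{1+x}=1+q\eps x+O^*(\eps^2).\]
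The defect of $h_2$ at $y$ is therefore
\[\ell^1(w)-\frac1q\log\frac{1+x'}{1+x}=O^*(\eps^2).\]
For large $D$ this is at most $\delta_N$ in modulus. This proves the first inequality of \eqref{eq:goal}.

\subsection{The upper bound}

Assume for a contradiction that $h_3$ is a $\delta_N$-chart of radius $(1+2/N)\rho_*$. Rescale so that $\rho_*=1$. Apply Lemma~\ref{lem:nonres} to $h_2$ and to $h_3$, with $N^7$ in place of $N$ and $\sigma=N^{-D}$. We get charts $\tilde h_2$ and $\tilde h_3$, of radii at least $1-2s$ and $1+1/N$. Moreover $\tilde h_2(y)=h_2(ye^{\tilde v(y)})$, with $|\tilde v|\leq3N^{7-D/2}\leq s^2$ on $B(0,1-s)$.

Let $m=\lceil N^7\rceil$. Both new charts solve $f_{\lambda,a}(h(y))=h(\lambda y)+O(y^{m+1})$. Since $\lambda^n\neq1$ for $1\leq n<m$, their Taylor coefficients agree up to order $m$. By \eqref{eq:koebe}, for $|y|\leq1-3s$,
\begin{equation}\label{eq:small}
|\tilde h_2'(y)|\leq|\tilde h_3'(y)|+2\sum_{n>m}n^2(1-s)^{n-1}\leq2(N+1)^3+1.
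\end{equation}
Here we used $ms\geq N$.

Now choose $y_0$ with $|y_0|=1-3s$ and $\gamma y_0^q>0$, and let $y_1=y_0e^{\tilde v(y_0)}$. The derivative of $ye^{\tilde v(y)}$ at $y_0$ has modulus at least $1/2$. We have $|1-\gamma y_1^q|\leq4qs<1$, so $|H'(y_1)|\geq1/(4qs)$. Finally $|H(y_1)|\leq2^{-1/q}\rho_2$, so $|h_1'(H(y_1))|\geq1/(16q)$ by \eqref{eq:koebe}. Therefore
\[|\tilde h_2'(y_0)|\geq\frac1{128\,q^2s}\geq\frac{N^4}{128},\]
which contradicts \eqref{eq:small} for large $N$. This proves \eqref{eq:goal} and Proposition~\ref{prop:leave}, and completes the proof of Theorems~\ref{thm:main} and~\ref{thm:deg}.

\end{document}
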